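\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\varkappa}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\Tf}{{\mathfrak T}}

\newcommand{\ex}{\mathrm{ex}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\conv}{\mathrm{conv}\,}
\newcommand{\cconv}{\overline{\mathrm{conv}}\,}
\newcommand{\pconv}{\overline{\mathrm{conv}}_0\,}

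\def\leq {\leqslant}
\def\geq {\geqslant}

\begin{document}

\title[Birkhoff's theorem, multiplicity and decay]
{Birkhoff's theorem for overlapping\\ probability spaces:
multiplicity and decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Safarov proved that, under a covering assumption, the compatible
densities with prescribed decay on a family of discrete probability
spaces form the closed convex hull of their extreme points. We show
that this assumption can be dropped for families of multiplicity two
but not three, and we strengthen the conclusion to approximation by
sequences. We also characterize the decay conditions on one of the
spaces under which the theorem holds for every family.
\end{abstract}

\maketitle

Let $\Ga=\{\Om_1,\Om_2,\ldots\}$ be a family of countable sets, and
let $\SC(\Ga)$ consist of the nonnegative functions on
$\Om:=\cup_k\Om_k$ whose sum over each $\Om_k$ is one. When the
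$\Om_k$ are the rows and columns of a square array, these functions
are the doubly stochastic matrices. For a finite array, Birkhoff's
theorem \cite{Bi1} combines two assertions:
\begin{enumerate}
\item[(I)]
every extreme point of $\SC(\Ga)$ takes only the values 0 and 1,
\item[(II)]
$\SC(\Ga)$ is the closed convex hull of its extreme points.
\end{enumerate}
For infinite families (II) is no longer a consequence of the
Krein--Milman theorem, since $\SC(\Ga)$ need not be compact. A further
difficulty appears if one imposes a decay condition, that is, replaces
$\SC(\Ga)$ with $\SC(\Ga,\WC):=\SC(\Ga)\cap\WC$ for a solid linear
space $\WC$. Such a condition may exclude some of the extreme points.

The study of the infinite case began with Birkhoff's problem 111
\cite{Bi2}. The following results are closest to ours.
\begin{enumerate}
\item[$\bullet$]
For infinite matrices, (II) fails in the norm defined by the line sums
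\cite{Is} and holds in suitable weaker topologies \cite{RP},
\cite{Ke}. A probabilistic solution was given in \cite{Re}, and
operator topologies were examined in \cite{Go}.
\item[$\bullet$]
In \cite{Sa1} Safarov established (II), with decay conditions and in
the Mackey topology, for bipartite families of multiplicity two
satisfying an additional technical condition. Here the multiplicity is
the largest number of sets $\Om_k$ with a common point.
\item[$\bullet$]
In \cite{Sa2} he described the extreme points for all families of
multiplicity two (Theorem 2.11 there). He also proved (II) for
$\SC(\Ga,\WC)$, in all topologies up to the Mackey topology, assuming
that each point lies in finitely many sets and that $\Ga$ satisfies a
covering condition {\bf(a$_2$)} (Theorem 3.3 there).
\end{enumerate}

The condition {\bf(a$_2$)}, recalled in Section 1, is restrictive. It
fails for every infinite family of finite sets in which each point is
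covered at least twice, for instance for infinite band matrices. Two
questions are left open in Section 3 of \cite{Sa2}.
\begin{enumerate}
\item[(Q1)]
Does (II) hold without {\bf(a$_2$)}? A positive answer is suggested
there.
\item[(Q2)]
Is every $w\in\SC(\Ga,\WC)$ the limit of a {\it sequence} of convex
combinations of extreme points? This does not follow from (II), as the
topologies need not be metrizable.
\end{enumerate}
The purpose of this paper is to answer both questions. We are not
aware of an earlier answer to either.

Section 2 contains the facts about extreme points that we need. Our
main result is Theorem \ref{T3.3}. It gives a positive answer to (Q2)
under the hypotheses of \cite[Theorem 3.3]{Sa2}. It also allows one to
replace {\bf(a$_2$)} with other conditions, in particular with the
condition that the multiplicity is at most two after finitely many
sets have been discarded. The approximating sequence depends neither
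on $\WC$ nor on the topology. Theorem \ref{T3.4} goes in the other
direction: it proves (II) for {\it every} family $\Ga$, even if points
lie in infinitely many sets, under a condition on $\WC$. That
condition holds when no decay is required.

In Section 4 we show that these results are sharp. In general the
answer to (Q1) is negative: at multiplicity three the set
$\SC(\Ga,\WC)$ may be nonempty and have no extreme points at all
(Theorem \ref{T4.1}). Theorem \ref{T4.4} gives a necessary and
sufficient condition for a decay requirement on one set $\Om_k$ to be
compatible with (II) for all $\Ga$. For weighted $l^p$-spaces the
condition is $p\leq1$, and among Banach sequence lattices only the
weighted $l^1$-spaces satisfy it. Finally, Example \ref{E4.6} shows
that (II) alone does not imply approximation by sequences.

The tools are classical. The use of Choquet theory for noncompact sets
defined by countably many integral constraints goes back at least to
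\cite{WW}. The greedy extension in Lemma \ref{L3.2} and the gliding
hump argument in Lemma \ref{L3.1} are adapted from
\cite[Lemma 3.1]{Sa2}. Codings of convex sets by systems of unit sums,
similar to the one in Lemma \ref{L4.2}, are known from \cite{Sh} and
\cite{DO}.

\section{Notation and definitions}

\subsection{Notation}\label{S1.1}

Throughout, $\Ga$ is a finite or countably infinite family of nonempty
finite or countable sets $\Om_k$. We mostly keep the notation of
\cite{Sa2}.
\begin{enumerate}
\item[$\bullet$]
$G_n:=\cup_{k\leq n}\Om_k$; thus $G_0=\varnothing$, and $G_n=\Om$ if
$n\geq\#\,\Ga$.
\item[$\bullet$]
$\ka(g)$ is the number of sets $\Om_k$ containing $g$, and
$\ka(\Om):=\sup_g\ka(g)$.
\item[$\bullet$]
$w(A):=\sum_{g\in A}w(g)$; $\chi_A$ is the characteristic function of
$A$, and $\de_g:=\chi_{\{g\}}$.
\item[$\bullet$]
$\SC(\Ga)$ and $\SC^0(\Ga)$ are the sets of functions $w\geq0$ on
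$\Om$ such that $w(\Om_k)=1$, respectively $w(\Om_k)\leq1$, for all
$k$.
\item[$\bullet$]
A set $A\subseteq\Om$ is {\it independent} if it meets each $\Om_k$ in
at most one point, and $\PC^0(\Ga):=\{\chi_A:A\text{ is independent}\}$.
\item[$\bullet$]
$\ex K$ and $\conv K$ denote the set of extreme points and the convex
hull of $K$.
\item[$\bullet$]
$\Tf_0$ is the topology of pointwise convergence, and $\pconv K$ is
the $\Tf_0$-closure of $\conv K$.
\end{enumerate}
For subsets of $[0,1]^\Om$ the words ``compact'' and ``Borel'' always
refer to the metrizable topology $\Tf_0$. By Fatou's lemma,
$\SC^0(\Ga)$ is compact. If $\Phi$ is a face of a convex set $K$, then
$\ex\Phi=\Phi\cap\ex K$; we use this without comment.

\subsection{Conditions on the family}\label{S1.2}

The first two of the following conditions are the hypotheses of
\cite[Theorem 3.3]{Sa2}.
\begin{enumerate}
\item[{\bf(a)}]
$\ka(g)<\infty$ for every $g\in\Om$.
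\item[{\bf(a$_2$)}]
For some $m\in\N$, one of the following holds:
\begin{enumerate}
\item[{\bf(a$_{21}$)}] $\Om=G_m$;
\item[{\bf(a$_{22}$)}] no set $\Om_k$ with $k>m$ can be covered by
finitely many sets $\Om_j$ with $j\ne k$.
\end{enumerate}
\item[{\bf(a$_3$)}]
For some $m\geq0$, each point belongs to at most two of the sets
$\Om_k$ with $k>m$.
\item[{\bf(a$_4$)}]
There exist $m\geq0$ and $c\in\N$ such that, for every
$e\in\ex\SC(\Ga)$, the set $\supp e\cap G_m$ is finite and
$\supp e\setminus G_m$ is a union of $c$ independent sets.
\end{enumerate}
None of them is assumed unless we say so. Note that {\bf(a$_3$)}
implies {\bf(a)}, and that {\bf(a$_3$)} holds if $\ka(\Om)\leq2$ or
$\#\,\Ga<\infty$.

\subsection{The space $\WC$}\label{S1.3}

As in \cite{Sa2}, $\WC$ always denotes a linear space of real
functions on $\Om$ which contains $\PC^0(\Ga)$ and is {\it solid}:
\begin{enumerate}
\item[{\bf(w)}]
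the conditions $w\in\WC$ and $|\tilde w|\leq|w|$ imply
$\tilde w\in\WC$.
\end{enumerate}
In particular, all finitely supported functions lie in $\WC$. We write
$\SC(\Ga,\WC):=\SC(\Ga)\cap\WC$. The space
$$
\WC_1\ :=\ \{w:\ \sup_k|w|(\Om_k)<\infty\}
$$
contains $\SC^0(\Ga)$, so the inclusion $\WC_1\subseteq\WC$ means that
no decay is required.

\subsection{Classical results}\label{S1.4}

The {\it barycentre} of a Borel probability measure $\mu$ on
$[0,1]^\Om$ is the function $g\mapsto\int e(g)\,d\mu(e)$. We shall use
the following theorems. The first two can be found in
\cite[Sections 1 and 3]{Ph}.
\begin{enumerate}
\item[(C)] (Choquet.)
If $K\subseteq[0,1]^\Om$ is compact and convex, then $\ex K$ is a
Borel set, and each point of $K$ is the barycentre of a probability
measure carried by $\ex K$.
\item[(M)] (Milman.)
If $C\subseteq[0,1]^\Om$ is compact, then $\pconv C$ is the set of
barycentres of probability measures on $C$, and
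$\ex\pconv C\subseteq C$.
\item[(D)] (Dubins \cite{Du}.)
Let $K$ be a convex subset of a real linear space which meets every
line in a closed bounded set, and let $H$ be an intersection of $m$
hyperplanes. Then every extreme point of $K\cap H$ is a convex
combination of at most $m+1$ extreme points of $K$.
\item[(B)] (Balinski \cite{Ba}; see also \cite[Chapter 30]{Sc}.)
For a finite loopless multigraph, consider the polytope of nonnegative
edge weights whose sum at each vertex is at most one. Its extreme
points take values in $\{0,\frac12,1\}$.
\end{enumerate}

\section{Extreme points}

\subsection{Integral representation}\label{S2.1}

\begin{lemma}\label{L2.1}
For every family $\Ga$ the following statements hold.
\begin{enumerate}
\item[(1)]
$\ex\SC(\Ga,\WC)=\WC\cap\ex\SC(\Ga)$.
\item[(2)]
The set $\ex\SC(\Ga)$ is Borel, and every $w\in\SC(\Ga)$ is the
barycentre of a probability measure $\mu$ carried by $\ex\SC(\Ga)$.
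\item[(3)]
If $w$ and $\mu$ are as in {\rm(2)} and $\mu(B)>0$, then the
barycentre $w_B$ of the normalized restriction of $\mu$ to $B$
satisfies $0\leq w_B\leq w/\mu(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w=\frac12(u+v)$ with $u,v\geq0$, then $u,v\leq2w$. Hence, by
{\bf(w)}, $\SC(\Ga,\WC)$ is a face of $\SC(\Ga)$, which gives (1).

The set $\SC(\Ga)$ is a Borel face of $\SC^0(\Ga)$, so
$\ex\SC(\Ga)=\SC(\Ga)\cap\ex\SC^0(\Ga)$ is Borel. By (C), $w$ is the
barycentre of a probability measure $\mu$ on $\ex\SC^0(\Ga)$. For each
$k$ we have $e(\Om_k)\leq1$ almost everywhere and, by monotone
convergence, $\int e(\Om_k)\,d\mu(e)=w(\Om_k)=1$. Thus $e(\Om_k)=1$
almost everywhere. As $\Ga$ is countable, (2) follows. Statement (3)
holds because the integrands are nonnegative.
\end{proof}

\subsection{Multiplicity two outside a finite subfamily}\label{S2.2}

Under {\bf(a$_3$)} the extreme points need not be half-integral, but
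they are built from a bounded number of half-integral functions.

\begin{theorem}\label{T2.2}
Assume {\bf(a$_3$)}. Then every $e\in\ex\SC(\Ga)$ is a convex
combination of at most $m+1$ functions $u:\Om\to\{0,\frac12,1\}$ such
that $u(\Om_k)\leq1$ for all $k>m$. Moreover, {\bf(a$_4$)} holds with
the same $m$ and $c=4m+3$.
\end{theorem}

\begin{proof}
We may suppose that $m\leq\#\,\Ga$. Let $Q$ be the compact convex set
of all $u\in[0,1]^\Om$ with $u(\Om_k)\leq1$ for $k>m$. Let $Q_{1/2}$
be its compact subset formed by the functions with values in
$\{0,\frac12,1\}$.

\smallskip\noindent 1. \
Take a finite set $F\subseteq\Om$. Regard each $g\in F$ as an edge
whose ends are the indices $k>m$ with $g\in\Om_k$. If there are fewer
than two such indices, give this edge new ends which belong to no
other edge. The functions in $Q$ supported in $F$ form the polytope
described in (B), so they lie in $\conv Q_{1/2}$. Finitely supported
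functions are dense in $Q$. Therefore $Q=\pconv Q_{1/2}$, and (M)
yields $\ex Q\subseteq Q_{1/2}$.

\smallskip\noindent 2. \
Let $X$ be the linear space of functions on $\Om$ which are absolutely
summable over $G_m$, and put $K:=Q\cap X$. Then $K$ is a face of $Q$,
and it meets every line of $X$ in a closed bounded set. The equations
$u(\Om_k)=1$, $k\leq m$, define $m$ hyperplanes in $X$; let $H$ be
their intersection. Since $\SC(\Ga)$ is a face of $K\cap H$, every
$e\in\ex\SC(\Ga)$ is an extreme point of $K\cap H$. By (D),
$$
e\ =\ \sum_{i=1}^r\lambda_iu_i\,,\qquad r\leq m+1\,,\quad
\lambda_i>0\,,\quad\sum_i\lambda_i=1\,,
$$
where $u_i\in\ex K\subseteq\ex Q\subseteq Q_{1/2}$.

\smallskip\noindent 3. \
The nonzero values of $e$ are at least $\frac12\min_i\lambda_i$, while
$e(G_m)\leq m$. So $\supp e\cap G_m$ is finite. If $k>m$, then each
$u_i$ is nonzero at no more than two points of $\Om_k$, whence
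$\#\,(\supp e\cap\Om_k)\leq2m+2$. A point of $\supp e\setminus G_m$
lies in at most two sets of $\Ga$. It therefore shares a set with at
most $4m+2$ other points of $\supp e$. Colouring these points greedily,
one at a time, we split $\supp e\setminus G_m$ into $4m+3$ independent
sets.
\end{proof}

The condition {\bf(a$_4$)} also covers families of large multiplicity.

\begin{example}\label{E2.3}
If $\ka(\Om)$ and $\sup_k\#\,\Om_k$ are both finite, then greedy
colouring splits the whole of $\Om$ into finitely many independent
sets. Thus {\bf(a$_4$)} holds with $m=0$.
\end{example}

\begin{example}\label{E2.4}
Join two points by an edge when they lie in a common set $\Om_k$.
Suppose that all finite induced subgraphs of this graph are perfect,
and that each finite clique is contained in some $\Om_k$. For a finite
perfect graph, the polytope of nonnegative vertex weights with sum at
most one on each clique is the convex hull of the characteristic
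functions of independent sets \cite{Ch}. Arguing as in part 1 above,
we get $\ex\SC^0(\Ga)\subseteq\PC^0(\Ga)$. So (I) is true, and
{\bf(a$_4$)} holds with $m=0$ and $c=1$.
\end{example}

\section{Closed convex hull of extreme points}

\subsection{Topologies on $\WC$}\label{S3.1}

Denote by $\WC'$ the space of functions $w'$ on $\Om$ for which the
series $\langle w,w'\rangle:=\sum_gw(g)\,w'(g)$ converges absolutely
whenever $w\in\WC$. A locally convex topology $\Tf$ on $\WC$ will be
called {\it admissible} if
\begin{enumerate}
\item[{\bf(w$_1$)}]
every continuous linear functional has the form
$\langle\,\cdot\,,w'\rangle$ with $w'\in\WC'$;
\item[{\bf(w$_2$)}]
the functionals $w\mapsto w(\Om_k)$ and $w\mapsto w(g)$ are defined
and continuous on $\WC$ for all $k$ and $g$.
\end{enumerate}
If $\WC\subseteq\WC_1$, then the weak topology $\si(\WC,\WC')$ and the
Mackey topology of the pair $(\WC,\WC')$ are admissible. We are
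interested in the equality
\begin{equation}\label{3.1}
\SC(\Ga,\WC)\ =\ \cconv\ex\SC(\Ga,\WC)\,,
\end{equation}
where the bar denotes the $\Tf$-closure. The only role of
{\bf(w$_2$)} is to make $\SC(\Ga,\WC)$ closed. For that one needs the
continuity of the evaluations $w\mapsto w(g)$, which is a standing
assumption in \cite{Sa1} and a tacit one in \cite{Sa2}. Our density
statements use only {\bf(w$_1$)}.

The first two parts of the next lemma are standard; see
\cite[Section 30]{K} and \cite[Section 1]{Sa1}.

\begin{lemma}\label{L3.1}
Let $\Tf$ satisfy {\bf(w$_1$)}. Every continuous seminorm $\rho$ is
majorized by a seminorm $q$ on $\WC$ with the following properties.
\begin{enumerate}
\item[(1)]
If $|\tilde u|\leq|u|$, then $q(\tilde u)\leq q(u)$.
\item[(2)]
If $u_n\to0$ pointwise and $|u_n|\leq u\in\WC$, then $q(u_n)\to0$.
\item[(3)]
Assume {\bf(a)}. Let $\AC$ be one of the sets $\PC^0(\Ga)$,
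$\SC^0(\Ga)$, and suppose that $\AC\subseteq\WC$. Then
$$
\ve_n(\AC)\ :=\ \sup\{q(u):\ u\in\AC,\ u=0\text{ on }G_n\}\
\underset{n\to\infty}\to\ 0\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the set of all linear functionals on $\WC$ dominated by
$\rho$. By {\bf(w$_1$)} we have $M\subseteq\WC'$, and $M$ is
$\si(\WC',\WC)$-compact by the Alaoglu--Bourbaki theorem. Put
$$
q(u)\ :=\ \sup_{w'\in M}\ \sum_{g\in\Om}|u(g)\,w'(g)|\,.
$$
Then (1) holds, and $\rho\leq q$ by the Hahn--Banach theorem.

Fix $u\in\WC$. Since $bu\in\WC$ for every bounded function $b$, the
map $w'\mapsto uw'$ is continuous from $\si(\WC',\WC)$ to the weak
topology of $l^1(\Om)$. So $uM$ is weakly compact in $l^1(\Om)$. By the
theorems of Schur and Eberlein--\v Smulian it is norm compact. In
particular, $q(u)<\infty$. In the situation of (2) we can write
$u_n=b_nu$, where $|b_n|\leq1$ and $b_n\to0$ pointwise. The operators
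of multiplication by $b_n$ are contractions of $l^1(\Om)$ which tend
to zero strongly, and hence uniformly on $uM$. This proves (2).

Suppose that (3) is false. As $\ve_n(\AC)$ is nonincreasing, there is
$\eta>0$ such that for each $n$ some $u_n\in\AC$ vanishes on $G_n$ and
satisfies $q(u_n)>\eta$. By (2), we may truncate $u_n$ and assume that
its support is finite. Using {\bf(a)}, choose $n_1<n_2<\ldots$ so that
$\supp u_{n_i}$ meets no $\Om_k$ with $k>n_{i+1}$. If $\Om_k$ meets
$\supp u_{n_i}$, then $\Om_k\subseteq G_{n_{i+1}}$, and so $u_{n_j}$
vanishes on $\Om_k$ for all $j>i$. Thus each $\Om_k$ meets at most one
of these supports. It follows that $u:=\sum_iu_{n_i}$ belongs to
$\AC\subseteq\WC$. But $0\leq u_{n_i}\leq u$ and $u_{n_i}\to0$
pointwise, so (2) gives $q(u_{n_i})\to0$, a contradiction.
\end{proof}

\subsection{An approximation lemma}\label{S3.2}

The space $\WC$ does not appear in the following statement. Its main
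feature is that the error on $G_n$ is bounded by a multiple of $w$
itself.

\begin{lemma}\label{L3.2}
Assume {\bf(a)}. Suppose that either {\bf(a$_4$)} holds, or
$\#\,\Ga=\infty$ and {\bf(a$_{22}$)} holds; in the second case put
$c:=2$. Then for every $w\in\SC(\Ga)$ and $n>m$ there exists a convex
combination $v_n$ of points $e\in\ex\SC(\Ga)$ such that
\begin{enumerate}
\item[(1)]
for each of these points, $\supp e\cap G_n$ is finite and
$\supp e\setminus G_n$ is a union of $c$ independent sets;
\item[(2)]
$v_n\leq(1+\frac1n)\,w$ on $G_n$.
\end{enumerate}
\end{lemma}

\begin{proof}\

\smallskip\noindent 1. \
Assume {\bf(a$_4$)}. An independent set has at most $n$ points in
$G_n$, so all extreme points satisfy (1). Let $\mu$ be the measure
given by Lemma \ref{L2.1}(2). Almost every $e$ vanishes outside
$\supp w$, and the part of its support lying in $G_n$ is finite. Hence
there is a finite set $F\subseteq G_n\cap\supp w$ such that
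$$
B\ :=\ \{e\in\ex\SC(\Ga):\ e=0\text{ on }G_n\setminus F\}
$$
has measure $\mu(B)>n/(n+1)$. Since $w>0$ on $F$, Lemma \ref{L2.1}(3)
shows that $w_B(g)<(1+\frac1n)w(g)$ for all $g\in F$. The vector
$w_B|_F$ lies in the closed convex hull of $\{e|_F:e\in B\}$ in
$\R^F$. Therefore some $v_n\in\conv B$ satisfies the same finitely
many strict inequalities. As $v_n=0$ on $G_n\setminus F$, we obtain
(2).

\smallskip\noindent 2. \
From now on let $\#\,\Ga=\infty$ and assume {\bf(a$_{22}$)}. We first
construct a function $u\geq0$ with finite support $F\subseteq G_n$
such that
\begin{equation}\label{3.2}
u\leq(1+\tfrac1n)\,w\,,\qquad u(\Om_k)=1\ \ (k\leq n)\,,\qquad
u(\Om_k)\leq1\ \ (k>n)\,.
\end{equation}
We have $w(G_n)\leq n$. By {\bf(a)} and dominated convergence, there is
$N\geq n$ such that $w(\Om_k\cap G_n)\leq\frac12$ for all $k>N$. Divide
$G_n\cap\supp w$ into finitely many classes, putting two points in the
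same class if they belong to the same sets among $\Om_1,\ldots,\Om_N$.
In each class $T$ choose a finite subset $F_T$ with
$(1+\frac1n)\,w(F_T)\geq w(T)$. Define
$$
u(g)\ :=\ \frac{w(T)}{w(F_T)}\,w(g)\quad\text{for }g\in F_T\,,
$$
and let $u$ vanish outside the union $F$ of the sets $F_T$. Then
$u\leq(1+\frac1n)w$. For $k\leq N$ we have
$u(\Om_k)=w(\Om_k\cap G_n)$, and for $k>N$ we have
$u(\Om_k)\leq2w(\Om_k\cap G_n)\leq1$. This gives \eqref{3.2}.

\smallskip\noindent 3. \
Increase $N$ so that $F\cap\Om_k=\varnothing$ for all $k>N$. For
$k=n+1,n+2,\ldots$ choose successively a point $g_k\in\Om_k$ which
avoids every set $\Om_j$, $j\ne k$, such that
\begin{enumerate}
\item[$\bullet$]
either $j\leq\max\{k,N\}$,
\item[$\bullet$]
or $\Om_j$ contains one of the points $g_{n+1},\ldots,g_{k-1}$.
\end{enumerate}
By {\bf(a)} only finitely many sets have to be avoided, so
{\bf(a$_{22}$)} allows this choice. The points $g_k$ are distinct and
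lie outside $G_n$. Put $A:=\{g_{n+1},g_{n+2},\ldots\}$.

Let $k>n$. No point $g_l$ with $l>k$ lies in $\Om_k$. Suppose that
$\Om_k$ contains some $g_j$ with $j<k$, and take the largest such $j$.
Then $\Om_k$ was not among the sets avoided by $g_j$. Hence it contains
no point of $F\cup\{g_{n+1},\ldots,g_{j-1}\}$. Consequently, the
intersection $\Om_k\cap(F\cup A)$ is
\begin{enumerate}
\item[(i)]
either $\{g_k\}\cup(F\cap\Om_k)$,
\item[(ii)]
or $\{g_k,g_j\}$ for some $j<k$.
\end{enumerate}
In particular, each $g_k$ shares a set with at most one earlier point
of $A$. So $A$ is a union of two independent sets.

\smallskip\noindent 4. \
Let $v_n:=u$ on $\Om\setminus A$. On $A$ define recursively
$v_n(g_k):=1-u(\Om_k)$ in case (i) and $v_n(g_k):=1-v_n(g_j)$ in case
(ii). By \eqref{3.2} all these values are in $[0,1]$, the function
$v_n$ belongs to $\SC(\Ga)$, and (2) holds.

Consider the face $\Phi:=\{v\in\SC(\Ga):\supp v\subseteq F\cup A\}$ of
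$\SC(\Ga)$. It is compact, because each $\Om_k$ meets $F\cup A$ in a
finite set. It is finite-dimensional, because by (i) and (ii) a
function $v\in\Phi$ is determined by $v|_F$. By Minkowski's theorem,
$v_n\in\Phi$ is a convex combination of points of
$\ex\Phi\subseteq\ex\SC(\Ga)$. These points satisfy (1) with $c=2$.
\end{proof}

\subsection{Closed convex hull}\label{S3.3}

We can now prove the main result, in which $\WC$ is arbitrary.

\begin{theorem}\label{T3.3}
Assume {\bf(a)} and at least one of the conditions {\bf(a$_2$)},
{\bf(a$_3$)}, {\bf(a$_4$)}. Then for every $w\in\SC(\Ga)$ there is a
sequence $\{v_n\}$ with the following property: whenever $w\in\WC$,
$$
v_n\in\conv\ex\SC(\Ga,\WC)\qquad\text{and}\qquad v_n\to w
$$
in every topology on $\WC$ satisfying {\bf(w$_1$)}. In particular,
\eqref{3.1} holds for every $\WC$ and every admissible topology.
\end{theorem}

\begin{proof}\

\smallskip\noindent 1. \
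By Theorem \ref{T2.2}, {\bf(a$_3$)} implies {\bf(a$_4$)}; this covers
all finite families. If $\#\,\Ga=\infty$ and {\bf(a$_{21}$)} holds,
then $\SC(\Ga)=\varnothing$. Indeed, a function $w\in\SC(\Ga)$ would be
summable over $\Om=G_m$, and {\bf(a)} would give $w(\Om_k)\to0$. In
the remaining cases Lemma \ref{L3.2} applies. Let $v_n$, $n>m$, be the
functions it provides.

\smallskip\noindent 2. \
Let $w\in\WC$, and let $e$ be one of the extreme points forming $v_n$.
By Lemma \ref{L3.2}(1), the function $e\chi_{G_n}$ has finite support,
and
\begin{equation}\label{3.3}
0\ \leq\ e\chi_{\Om\setminus G_n}\ \leq\ \chi_{A_1}+\dots+\chi_{A_c}
\end{equation}
with independent sets $A_i\subseteq\Om\setminus G_n$. Hence $e\in\WC$,
and Lemma \ref{L2.1}(1) gives $v_n\in\conv\ex\SC(\Ga,\WC)$.

\smallskip\noindent 3. \
Put $r_n:=v_n\chi_{G_n}-w$. Since $0\leq v_n\leq2w$ on $G_n$, we have
$|r_n|\leq w$. If $g\in\Om_k$ and $n\geq k$, then
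$v_n(g)\leq w(g)+\frac1n$ and
$$
v_n(g)\ =\ 1-v_n(\Om_k\setminus\{g\})\ \geq\
1-(1+\tfrac1n)(1-w(g))\ \geq\ w(g)-\tfrac1n\,.
$$
Thus $r_n\to0$ pointwise. Let $\rho$ be a continuous seminorm, and let
$q$ be as in Lemma \ref{L3.1}. By \eqref{3.3} and the convexity of $q$,
$$
\rho(v_n-w)\ \leq\ q(r_n)+q(v_n\chi_{\Om\setminus G_n})\ \leq\
q(r_n)+c\,\ve_n(\PC^0(\Ga))\,.
$$
Both terms on the right tend to zero, by parts (2) and (3) of Lemma
\ref{L3.1}.
\end{proof}

In the second theorem the family $\Ga$ is arbitrary. Instead we assume
that
\begin{enumerate}
\item[{\bf(w$_3$)}]
if a compact set $C\subseteq\ex\SC(\Ga)$ is disjoint from $\WC$, then
so is $\pconv C$.
\end{enumerate}

\begin{theorem}\label{T3.4}
Let $\Ga$ be any family, and let $\Tf$ satisfy {\bf(w$_1$)}.
\begin{enumerate}
\item[(1)]
If {\bf(w$_3$)} holds, then $\conv\ex\SC(\Ga,\WC)$ is dense in
$\SC(\Ga,\WC)$. In particular, \eqref{3.1} holds if $\Tf$ is
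admissible.
\item[(2)]
If {\bf(a)} holds and $\WC_1\subseteq\WC$, then every $w\in\SC(\Ga)$
is the $\Tf$-limit of a sequence from $\conv\ex\SC(\Ga)$.
\end{enumerate}
\end{theorem}

\begin{proof}\

\smallskip\noindent 1. \
Suppose that $w\in\SC(\Ga,\WC)$ lies outside
$\cconv\ex\SC(\Ga,\WC)$. By the separation theorem and {\bf(w$_1$)},
there are $w'\in\WC'$ and $\al\in\R$ such that
\begin{equation}\label{3.4}
\langle e,w'\rangle\ \leq\ \al\ <\ \langle w,w'\rangle\,,\qquad
\forall e\in\ex\SC(\Ga,\WC)\,.
\end{equation}
(If there are no extreme points, take $w'=0$ and $\al=-1$.) Let $\mu$
represent $w$ as in Lemma \ref{L2.1}(2). Since
$\int\langle e,|w'|\rangle\,d\mu(e)=\langle w,|w'|\rangle<\infty$,
Fubini's theorem gives
$\int\langle e,w'\rangle\,d\mu(e)=\langle w,w'\rangle>\al$. So the
Borel set
$$
\{e\in\ex\SC(\Ga):\ \langle e,|w'|\rangle<\infty\,,\
\langle e,w'\rangle>\al\}
$$
has positive measure. By regularity it contains a compact set $C$ with
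$\mu(C)>0$. In view of \eqref{3.4} and Lemma \ref{L2.1}(1), $C$ is
disjoint from $\WC$. However, $w_C\in\pconv C$ by (M), and
$w_C\in\WC$ by Lemma \ref{L2.1}(3) and {\bf(w)}. This contradicts
{\bf(w$_3$)}.

\smallskip\noindent 2. \
Under the assumptions of (2), $\SC^0(\Ga)\subseteq\WC$ and
{\bf(w$_3$)} is trivial. Applying (1) to the metrizable topology
$\Tf_0$, we find $v_n\in\conv\ex\SC(\Ga)$ converging to $w$ pointwise.
As $v_n(\Om_k)=w(\Om_k)$, dominated convergence yields
\begin{equation}\label{3.5}
|v_n-w|(\Om_k)\ =\ 2\sum_{g\in\Om_k}\max\{w(g)-v_n(g),0\}\
\underset{n\to\infty}\to\ 0
\end{equation}
for each $k$. Let $q$ be a seminorm from Lemma \ref{L3.1}. The number
$L:=\sup_gq(\de_g)$ is finite. Otherwise we could choose distinct
points $g_j$ with $q(\de_{g_j})\geq4^j$, and $q$ would be infinite at
$\sum_j2^{-j}\de_{g_j}\in\WC_1$. By Lemma \ref{L3.1}(2), it follows
that $q(u)\leq L\,|u|(\Om)$ for all $u\in l^1(\Om)$. Hence, for every
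$N$,
$$
q(v_n-w)\ \leq\ L\,|v_n-w|(G_N)+2\,\ve_N(\SC^0(\Ga))\,.
$$
Let first $n\to\infty$ and then $N\to\infty$. By \eqref{3.5} and Lemma
\ref{L3.1}(3), we obtain $q(v_n-w)\to0$.
\end{proof}

\begin{corollary}\label{C3.5}
The equality \eqref{3.1} holds for every family $\Ga$ and every
admissible topology in each of the following cases:
\begin{enumerate}
\item[(1)]
$\ex\SC(\Ga)\subseteq\WC$; in particular, $\WC_1\subseteq\WC$;
\item[(2)]
there are continuous concave functions
$\varphi_{j,g}:[0,1]\to[0,\infty)$, $j\in\N$, $g\in\Om$, such that a
function $w\in\SC(\Ga)$ lies in $\WC$ if and only if
$\sum_g\varphi_{j,g}(w(g))<\infty$ for all $j$.
\end{enumerate}
\end{corollary}

\begin{proof}
We check {\bf(w$_3$)}, which is trivial in case (1). In case (2), let
$C\subseteq\ex\SC(\Ga)$ be compact and $u\in\WC\cap\pconv C$. By (M),
$u$ is the barycentre of a probability measure $\mu$ on $C$, so
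$u\in\SC(\Ga)$. Jensen's inequality gives
$$
\int\sum_g\varphi_{j,g}(e(g))\,d\mu(e)\ \leq\
\sum_g\varphi_{j,g}(u(g))\ <\ \infty\,,\qquad\forall j\,.
$$
Thus almost every $e\in C$ lies in $\WC$.
\end{proof}

Case (2) includes the requirement that each restriction $w|_{\Om_k}$
belong to a weighted space $l^p$ with $0<p\leq1$, where the weight and
the exponent may depend on $k$.

\section{Families of multiplicity three}

In \cite{Sa2} it is assumed that no member of $\Ga$ is contained in
another. All the families constructed below have this property.

\subsection{A set without extreme points}\label{S4.1}

\begin{theorem}\label{T4.1}
There exist a family $\Ga$ of finite sets with $\ka(\Om)=3$ and a space
$\WC\subseteq\WC_1$ such that $\SC(\Ga,\WC)$ is nonempty and has no
extreme points. In particular, \eqref{3.1} fails in every topology.
\end{theorem}

\begin{proof}
For each $n\geq2$ take distinct points $x^n_{i,j}$, $1\leq i,j\leq n$,
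and $y^n_{i,j}$, $1\leq i\leq n$, $1\leq j<n$. Let $\Ga$ consist of
the sets
$$
R_n:=\{x^n_{i,j}:1\leq i,j\leq n\}\,,\qquad
\{x^n_{i,j},y^n_{i,j}\}\,,\qquad\{y^n_{i,j},x^n_{i,j+1}\}\,.
$$
Then $\ka(\Om)=3$. A function $w$ belongs to $\SC(\Ga)$ exactly when
$$
w(x^n_{i,j})=t^n_i\,,\qquad w(y^n_{i,j})=1-t^n_i\,,\qquad
t^n_i\geq0\,,\qquad\sum_{i=1}^nt^n_i=\frac1n\,.
$$
Thus $\SC(\Ga)$ is a product of simplices. Its extreme points are the
functions for which, for every $n$, one of the numbers $t^n_i$ equals
$1/n$ and the others vanish.

Let $\WC$ be the set of bounded functions $w$ for which there is a
constant $L>0$ such that
$$
\#\,\{g\in R_n:\ |w(g)|>L\,n^{-2}\}\ \leq\ L\,,\qquad\forall n\geq2\,.
$$
This is a solid linear space, since the constants add when the
functions are added. It contains $\PC^0(\Ga)$. It lies in $\WC_1$,
since $|w|(R_n)\leq L+L\sup|w|$.

The function with $t^n_i=n^{-2}$ for all $n$ and $i$ belongs to
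$\SC(\Ga,\WC)$. On the other hand, an extreme point of $\SC(\Ga)$ takes
the value $1/n$ at $n$ points of $R_n$, which violates the above
inequality as soon as $n>L$. By Lemma \ref{L2.1}(1),
$\ex\SC(\Ga,\WC)=\varnothing$.
\end{proof}

Consequently, one cannot replace ``two'' with ``three'' in
{\bf(a$_3$)}. Nor can one allow infinitely many exceptional sets, even
finite and pairwise disjoint ones: without the sets $R_n$ the above
family has multiplicity two.

\subsection{A realization lemma}\label{S4.2}

Let $\Delta$ be the set of nonnegative sequences $x=\{x_i\}_{i\in\N}$
with $\sum_ix_i=1$. If $C\subseteq\Delta$ is compact, then
$\pconv C\subseteq\Delta$ by (M) and monotone convergence.

\begin{lemma}\label{L4.2}
For every nonempty compact convex set $K\subseteq\Delta$ there is a
family $\Ga$ such that $\Om_1=\N$, all other sets $\Om_k$ are finite,
$\ka(\Om)\leq3$, and the restriction $w\mapsto w|_{\Om_1}$ is an
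affine bijection of $\SC(\Ga)$ onto $K$.
\end{lemma}

\begin{proof}\

\smallskip\noindent 1. \
Consider all inequalities $\sum_i\al_ix_i\leq\beta$ which hold strictly
on $K$, where $\beta$ and the $\al_i$ are integers and the set of
nonzero $\al_i$ is finite and nonempty. There are countably many of
them. A point of $[0,1]^\N\setminus K$ is strictly separated from $K$
by a functional depending on finitely many coordinates, and its
coefficients can be taken rational. So these inequalities define $K$
inside $[0,1]^\N$. Writing $-x_i=(1-x_i)-1$, we bring each of them to
the form
\begin{equation}\label{4.1}
t_1+\dots+t_r\ \leq\ b\,,
\end{equation}
where each $t_j$ is one of the expressions $x_i$, $1-x_i$, repetitions
being allowed. The integer $b$ is positive, since \eqref{4.1} is
strict on $K\ne\varnothing$.

\smallskip\noindent 2. \
For each inequality \eqref{4.1} introduce new unknowns
$h_1,\ldots,h_r,s$ with values in $[0,1]$, and the equations
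\begin{equation}\label{4.2}
(1-t_j)+\underbrace{h_j+\dots+h_j}_{b\text{ times}}=1\quad
(1\leq j\leq r)\,,\qquad h_1+\dots+h_r+s=1\,.
\end{equation}
Given $x\in[0,1]^\N$, these equations have a solution if and only if
\eqref{4.1} holds. The solution is unique: $h_j=t_j/b$ and
$s=1-\sum_jt_j/b$. Every summand in \eqref{4.2} has the form $z$ or
$1-z$, where $z$ is an unknown, old or new.

\smallskip\noindent 3. \
To each unknown $z$ attach its own sequence of points
$z^{(0)},z^{(1)},\ldots$, and identify $x_i^{(0)}$ with $i\in\N$. Let
$\Ga$ consist of
\begin{enumerate}
\item[$\bullet$]
the set $\Om_1=\N$;
\item[$\bullet$]
all the pairs $\{z^{(l)},z^{(l+1)}\}$, $l\geq0$;
\item[$\bullet$]
one finite set for each equation in \eqref{4.2}, obtained by replacing
every summand $z$ with a point $z^{(l)}$, $l\geq2$ even, and every
summand $1-z$ with a point $z^{(l)}$, $l$ odd.
\end{enumerate}
There are countably many summands in total, so we can use a different
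point for each of them. Then no point lies in more than three sets.

The pairs force $w(z^{(l)})$ to be equal to $w(z^{(0)})\in[0,1]$ for
even $l$, and to $1-w(z^{(0)})$ for odd $l$. The sets of the third type
then express precisely the equations \eqref{4.2}. Finally, the
condition $w(\Om_1)=1$ holds automatically if
$w|_{\Om_1}\in K\subseteq\Delta$. Hence restriction to $\Om_1$ maps
$\SC(\Ga)$ bijectively onto $K$.
\end{proof}

\begin{remark}\label{R4.3}
The map $x\mapsto\{2^{-i}x_i,\,2^{-i}(1-x_i)\}_{i\in\N}$ embeds the
Hilbert cube affinely in $\Delta$. So every nonempty compact convex
subset of the cube is affinely isomorphic to some $\SC(\Ga)$ with
$\ka(\Om)\leq3$. This contrasts with the rigid description of the
extreme points for $\ka(\Om)\leq2$ in \cite[Theorem 2.11]{Sa2}.
\end{remark}

\subsection{Necessary and sufficient conditions}\label{S4.3}

Let $\VC$ be a solid linear subspace of $l^1=l^1(\N)$ containing all
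finitely supported sequences. For a family $\Ga$ with $\Om_1=\N$, put
$$
\WC_\VC\ :=\ \{w\in\WC_1:\ w|_{\Om_1}\in\VC\}\,.
$$
This space is solid and contains $\PC^0(\Ga)$.

\begin{theorem}\label{T4.4}
The following conditions are equivalent.
\begin{enumerate}
\item[(1)]
The equality \eqref{3.1} with $\WC=\WC_\VC$ holds for every family
$\Ga$ with $\Om_1=\N$ and every admissible topology.
\item[(2)]
Whenever $\Om_1=\N$, all other sets $\Om_k$ are finite and
$\ka(\Om)\leq3$, the set $\SC(\Ga,\WC_\VC)$ is empty or has an extreme
point.
\item[(3)]
If a compact set $C\subseteq\Delta$ is disjoint from $\VC$, then so is
$\pconv C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\WC_\VC\subseteq\WC_1$, admissible topologies exist, and (1)
implies (2).

Suppose that (3) fails for some $C$, and apply Lemma \ref{L4.2} to
$K:=\pconv C$. As $K$ meets $\VC$, the set $\SC(\Ga,\WC_\VC)$ is
nonempty. The restriction of an extreme point of $\SC(\Ga)$ to $\Om_1$
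lies in $\ex K$, which by (M) is contained in $C$ and so is disjoint
from $\VC$. By Lemma \ref{L2.1}(1), $\SC(\Ga,\WC_\VC)$ has no extreme
points. Thus (2) implies (3).

Finally, assume (3). Let $C\subseteq\ex\SC(\Ga)$ be compact and
disjoint from $\WC_\VC$. The restrictions of its elements to $\Om_1$
form a compact set $\tilde C\subseteq\Delta\setminus\VC$. The
restrictions of the elements of $\pconv C$ lie in $\pconv\tilde C$,
which is disjoint from $\VC$. So {\bf(w$_3$)} holds, and (1) follows
from Theorem \ref{T3.4}.
\end{proof}

For normed decay conditions the criterion becomes explicit.

\begin{corollary}\label{C4.5}
Suppose that $\VC$ is a Banach space in which $|x|\leq|y|$ implies
$\|x\|\leq\|y\|$, and put $a_i:=\|\de_i\|$. The conditions of Theorem
{\rm\ref{T4.4}} hold if and only if
$$
\VC\ =\ l^1(a)\ :=\ \{x:\ \textstyle\sum_ia_i|x_i|<\infty\}\,.
$$
\end{corollary}

\begin{proof}
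If $\VC=l^1(a)$, then condition (1) holds by Corollary \ref{C3.5}(2).

Let $\VC\ne l^1(a)$. For all $x\in\VC$ we have
$\sup_ia_i|x_i|\leq\|x\|$. From this and completeness it follows that
$l^1(a)\subseteq\VC$. Hence there is a nonnegative $x\in\VC$ with
$\sum_ia_ix_i=\infty$. Partition $\N$ into finite blocks $B_n$ such
that $c_n:=\sum_{i\in B_n}a_ix_i\geq n$. Choose independent random
indices $i_n\in B_n$, where $i_n=i$ with probability $a_ix_i/c_n$, and
consider the random sequence
$$
y\ :=\ \sum_{n=1}^\infty\frac{c_n}{a_{i_n}}\,\de_{i_n}\,.
$$
Its mean is $x\in l^1$, so $y(\N)<\infty$ almost surely. Also,
$y(\N)\geq\eta:=c_1/\max_{i\in B_1}a_i$. The law of $z:=y/y(\N)$ is
therefore a probability measure on $\Delta$ whose barycentre does not
exceed $x/\eta$. It is carried by the Borel set
$\{z\in\Delta:\sup_ia_iz_i=\infty\}$, which is disjoint from $\VC$.
Take a compact subset $C$ of this set with measure $\theta>0$. The
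conditional mean of $z$ on $C$ belongs to $\pconv C$. It does not
exceed $x/(\eta\theta)$, and so belongs to $\VC$ as well. Thus
condition (3) fails.
\end{proof}

Weighted spaces $l^p$ are suggested as natural decay conditions in
\cite[Remark 3.4]{Sa2}. By Corollaries \ref{C3.5} and \ref{C4.5}, a
weighted space $l^p$ contained in $l^1$, with $0<p\leq\infty$,
satisfies the conditions of Theorem \ref{T4.4} exactly when $p\leq1$.

We conclude by showing that the density in Theorem \ref{T3.4}(1)
cannot in general be improved to sequential density.

\begin{example}\label{E4.6}
Identify $\N$ with the set of finite binary words $\tau$, including
the empty word. Let $|\tau|$ be the length of $\tau$, and let
$[\tau]\subseteq\{0,1\}^\N$ be the set of infinite words beginning with
$\tau$. For a Borel probability measure $\nu$ on $\{0,1\}^\N$ put
$$
u_\nu(\tau)\ :=\ 2^{-|\tau|-1}\,\nu([\tau])\,.
$$
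The map $\nu\mapsto u_\nu$ is affine, injective and weakly continuous.
Its image is a compact convex set $K\subseteq\Delta$, whose extreme
points are the images $u_\xi$ of the point masses at
$\xi\in\{0,1\}^\N$. Let $\lambda$ be the uniform product measure, and
let $\VC$ be the smallest solid linear space containing $u_\lambda$ and
all the $u_\xi$. Take $\Ga$ from Lemma \ref{L4.2} and $\WC:=\WC_\VC$.
Then $\ex\SC(\Ga)\subseteq\WC$, so \eqref{3.1} holds by Corollary
\ref{C3.5}.

Let $w\in\SC(\Ga,\WC)$ be the extension of $u_\lambda$. Suppose that a
sequence $v_n\in\conv\ex\SC(\Ga,\WC)$ converges to $w$ in the topology
$\si(\WC,\WC')$. Then $v_n|_{\Om_1}=u_{\nu_n}$, where the measures
$\nu_n$ have finite supports and $\nu_n([\tau])\to2^{-|\tau|}$ for
every $\tau$. Let $\tau_j$ be the word consisting of $j-1$ ones
followed by a zero. We can find $n_1<n_2<\ldots$ such that
$\nu_{n_j}$ has an atom $\xi_j\in[\tau_j]$, of mass $m_j>0$, say.
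Choose an initial segment $\si_j$ of $\xi_j$ so long that it extends
$\tau_j$ and $j\,2^{-|\si_j|}\leq2^{-j}m_j$. Define
$$
w'(\si_j)\ :=\ j\,2^{|\si_j|+1}\,m_j^{-1}\,,\qquad j\in\N\,,
$$
and let $w'$ vanish at all other points of $\Om$. The sets $[\si_j]$
are pairwise disjoint, so each series $\langle u_\xi,w'\rangle$ has at
most one nonzero term. Moreover,
$\langle u_\lambda,w'\rangle=\sum_jj\,2^{-|\si_j|}m_j^{-1}\leq1$.
Hence $w'\in\WC'$. But $\langle v_{n_j},w'\rangle\geq j$ for all $j$,
which contradicts the weak convergence of $v_n$.
\end{example}

\begin{thebibliography}{MMM}

\bibitem[Ba]{Ba}
M.L. Balinski. Integer programming: methods, uses, computation. {\it
Management Sci.} {\bf 12} (1965), 253--313.

\bibitem[Bi1]{Bi1}
G. Birkhoff. Tres observaciones sobre el \'algebra lineal. {\it Univ.
Nac. Tucum\'an. Revista A.} {\bf 5} (1946), 147--151.

\bibitem[Bi2]{Bi2}
G. Birkhoff. {\it Lattice Theory}, revised edition. Amer. Math. Soc.,
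New York, 1948.

\bibitem[Ch]{Ch}
V. Chv\'atal. On certain polytopes associated with graphs. {\it J.
Combin. Theory Ser. B} {\bf 18} (1975), 138--154.

\bibitem[DO]{DO}
J.A. De Loera and S. Onn. All linear and integer programs are slim
3-way transportation programs. {\it SIAM J. Optim.} {\bf 17} (2006),
806--821.

\bibitem[Du]{Du}
L.E. Dubins. On extreme points of convex sets. {\it J. Math. Anal.
Appl.} {\bf 5} (1962), 237--244.

\bibitem[Go]{Go}
M. Gould. An operator theoretic approach to Birkhoff's problem 111.
arXiv:2412.06707 (2024).

\bibitem[Is]{Is}
J.R. Isbell. Birkhoff's problem 111. {\it Proc. Amer. Math. Soc.}
{\bf 6} (1955), 217--218.

\bibitem[K]{K}
G. K\"othe. {\it Topological Vector Spaces \rm I}. Springer-Verlag,
1969.

\bibitem[Ke]{Ke}
D.G. Kendall. On infinite doubly-stochastic matrices and Birkhoff's
problem 111. {\it J. London Math. Soc.} {\bf 35} (1960), 81--84.

\bibitem[Ph]{Ph}
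R.R. Phelps. {\it Lectures on Choquet's Theorem}, second edition.
Lecture Notes in Math. {\bf 1757}, Springer-Verlag, 2001.

\bibitem[Re]{Re}
P. R\'ev\'esz. A probabilistic solution of problem 111 of G. Birkhoff.
{\it Acta Math. Acad. Sci. Hungar.} {\bf 13} (1962), 187--198.

\bibitem[RP]{RP}
B.A. Rattray and J.E.L. Peck. Infinite stochastic matrices. {\it
Trans. Roy. Soc. Canada Sect. III (3)} {\bf 49} (1955), 55--57.

\bibitem[Sa1]{Sa1}
Yu. Safarov. Birkhoff's theorem and multidimensional numerical range.
{\it J. Funct. Anal.} {\bf 222} (2005), 61--97; arXiv:math/0110131.

\bibitem[Sa2]{Sa2}
Yu. Safarov. Birkhoff's theorem for a family of probability spaces.
arXiv:math/0512451 (2005).

\bibitem[Sc]{Sc}
A. Schrijver. {\it Combinatorial Optimization: Polyhedra and
Efficiency}. Springer-Verlag, 2003.

\bibitem[Sh]{Sh}
F.W. Shultz. A characterization of state spaces of orthomodular
lattices. {\it J. Combin. Theory Ser. A} {\bf 17} (1974), 317--328.

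\bibitem[WW]{WW}
H. von Weizs\"acker and G. Winkler. Integral representation in the set
of solutions of a generalized moment problem. {\it Math. Ann.}
{\bf 246} (1979), 23--32.

\end{thebibliography}
\end{document}
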